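# Permanent oscillations and phase synchronization in Heisenberg models of arbitrary spin without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isotropic Heisenberg models in a homogeneous magnetic field are studied for arbitrary spin quantum numbers and arbitrary connected lattices. Their expectation values are known to approach a time-periodic function if the field-free spectrum is assumed to have few degenerate energy gaps. This assumption is proved here: for at least twelve spins and almost all values of the couplings on a spanning tree, neither the multiplet energies nor their gaps are degenerate, whatever the remaining isotropic interactions may be. The mean square deviation from periodic motion is then bounded by the inverse effective dimension, with an optimal prefactor independent of the system size. For macroscopically magnetized initial states, the oscillations of local observables are moreover shown to be phase locked to the total magnetization, without any need for translational invariance.

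## I. Introduction

An isolated many-body system is expected to equilibrate, so that its expectation values stay close to constants for most late times. The general proofs of this behavior [2–4] rest on two premises. The initial state must populate many energy levels, and the differences between those levels must not be highly degenerate. The second premise is rarely verified for a concrete model.

Symmetries can prevent equilibration [5]. Reimann, Vorndamme, and Schnack [1] showed that isotropic Heisenberg models in a homogeneous field approach a periodic motion instead of a steady state. Their result again needs a premise about the energy gaps, now those of the field-free model, which they adopt on heuristic grounds. They also derive synchronization for translationally invariant models. The phase synchronization seen numerically in disordered models [1,6] remains unexplained there.

The first objective of this paper is to prove the spectral premise of Ref. [1] for almost all couplings, on every connected lattice with at least twelve sites, and for every spin quantum number. We are not aware of a published proof of it.

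Second, we replace the error bound of Ref. [1] by an optimal one. It guarantees periodic long-time behavior for pure product states with an extensive energy variance.

Finally, we determine the phases of the oscillations and obtain synchronization without translational invariance. Related works are discussed next to the corresponding results, and the longer derivations are given in the Appendices.

## II. General framework

We consider $\kappa$ spins $\vec s_i$ with a common quantum number $s\in\{\frac12,1,\frac32,\dots\}$ and total spin $\vec S=\sum_i\vec s_i$. The Hamiltonian is

$$H=H_0+hS^z,\qquad h\neq0, \tag{1}$$

$$H_0=H_1+\sum_{(ij)\in\Gamma}J_{ij}\,\vec s_i\cdot\vec s_j . \tag{2}$$

Here $\Gamma$ is a tree containing all $\kappa$ sites, and $H_1$ is any Hermitian operator that commutes with $\vec S$. Every Heisenberg model on a connected lattice has this form: choose a spanning tree and put the other bonds into $H_1$. Long-range, biquadratic, and multi-spin terms are admitted in $H_1$ as well. The $\kappa-1$ couplings on $\Gamma$ are collectively denoted by $J$.

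The eigenvectors $|n,l\rangle$ of $H_0$ form multiplets with energy $E_n$, total spin $L_n\le\kappa s$, magnetic quantum numbers $l=-L_n,\dots,L_n$, and projector $P_n$. For any observable $A$ we define

$$A_\theta:=e^{i\theta S^z}Ae^{-i\theta S^z}. \tag{3}$$

This is a trigonometric polynomial in $\theta$ of degree at most $2\kappa s$. Given a pure or mixed initial state $\rho(0)$, the expectation value at time $t$ is ($\hbar=1$)

$$\langle A\rangle_t=\sum_{mn}e^{i(E_n-E_m)t}\,\mathrm{Tr}\{P_m\rho(0)P_nA_{ht}\}. \tag{4}$$

The terms with $m=n$ add up to the periodic function

$$\mathcal A_t:=\mathrm{Tr}\{\bar\rho\,A_{ht}\},\qquad \bar\rho:=\sum_nP_n\rho(0)P_n . \tag{5}$$

For pairwise different $E_n$, the main result of Ref. [1] reads

$$\big\langle[\langle A\rangle_t-\mathcal A_t]^2\big\rangle_T\le\gamma^0(2\kappa s+1)^2\Delta_A^2\,p_{\max}. \tag{6}$$

The outer brackets denote the average over a sufficiently long time interval $[0,T]$. Furthermore, $\Delta_A$ is the difference between the largest and smallest eigenvalues of $A$, and $p_{\max}$ is the largest population of a state $|n,l\rangle$. Finally, $\gamma^0$ is the largest number of pairs $(m,n)$ that share the same non-zero gap $E_n-E_m$. In Ref. [1] it is assumed that $\gamma^0$ grows subexponentially with $\kappa$.

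## III. Main results

### A. Energy gaps

The first main result is the following. *For every $s$, every $\kappa\ge12$, every tree $\Gamma$, every $H_1$, and every $h\ne0$, there is a polynomial $Q(J)$, not identically zero, such that $Q(J)\neq0$ implies*

$$E_m\neq E_n\quad\text{for all } m\neq n, \tag{7}$$

*and*

$$E_n-E_m+\nu h\quad\text{are pairwise different} \tag{8}$$

*for all triples $(m,n,\nu)$ with $m\neq n$ and integer $|\nu|\le2\kappa s$. In particular, $\gamma^0=1$.*

The proof is given in Appendices A and B. Three remarks are in order.

(i) The zeros of $Q$ form a closed set of measure zero. Hence (7) and (8) hold with probability one for any distribution of $J$ that has a density. Every isotropic model acquires these properties after an arbitrarily weak random change of $\kappa-1$ bonds.

(ii) Generic absence of degeneracies is usually proved by exhibiting one solvable member of an ensemble [7]; see also [8]. Such examples use anisotropic couplings or local fields, which are not available in (2). We instead continue the levels analytically to complex couplings and remove the spins one at a time. A key step is that a multiplet is identified by its Landé factor on any single site.

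(iii) We do not claim that twelve is the smallest admissible size, but some restriction is necessary. For an open chain of three spins $s=1$, the levels with $L=0$ and $L=3$ add up to zero for all couplings, and so do the two levels with $L=2$.

### B. Main analytical prediction

Let $w_n:=\mathrm{Tr}\{\rho(0)P_n\}$ be the population of the $n$th multiplet, and define the effective dimension by

$$1/d_{\rm eff}:=\sum_nw_n^2 . \tag{9}$$

*For all couplings with $Q(J)\ne0$, every initial state, and every observable,*

$$\big\langle[\langle A\rangle_t-\mathcal A_t]^2\big\rangle_\infty\le\frac{\Delta_A^2}{4\,d_{\rm eff}} . \tag{10}$$

The derivation in Appendix C combines (7) and (8) with the purification method of Ref. [4]. It follows that $|\langle A\rangle_t-\mathcal A_t|$ exceeds $\delta\Delta_A$ during at most a fraction $1/(4\delta^2d_{\rm eff})$ of all times.

The excluded couplings do not depend on $\rho(0)$ or $A$. The initial state may therefore itself depend on $J$, as it does after a quench.

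Since $1/d_{\rm eff}\le\max_nw_n\le(2\kappa s+1)p_{\max}$, the bound (10) is smaller than (6) by at least a factor $4(2\kappa s+1)$, even when $\gamma^0=1$ is granted.

The bound cannot be improved. Take an even number $d$ of multiplets of equal spin and a pure state $d^{-1/2}\sum_{n,l}c_l|n,l\rangle$ in their span. Let $A$ interchange these multiplets in pairs at fixed $l$, and let it vanish on all others. Then $\Delta_A=2$, $\mathcal A_t=0$, and $\langle A\rangle_t$ is a sum of $d/2$ cosines with amplitude $2/d$ and different frequencies. Both sides of (10) equal $1/d$.

### C. Initial conditions

The Cauchy–Schwarz inequality, applied within each multiplet, gives

$$1/d_{\rm eff}\le(2\kappa s+1)\,\mathrm{Tr}\{\rho(0)^2\}. \tag{11}$$

The right-hand side of (10) is thus exponentially small whenever the purity is. This covers products of uniformly mixed single-spin states and the canonical quenches of Ref. [1].

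For pure states we use Lemma 1 of Farrelly, Brandão, and Cramer [9]. Consider a $D$-dimensional hypercubic lattice and a Hamiltonian with bounded, finite-range terms. Let the initial state have exponentially decaying correlations and an energy variance of at least $c\kappa$, with $c>0$. Then

$$1/d_{\rm eff}\le C(\ln\kappa)^{2D}/\sqrt\kappa \tag{12}$$

with a constant $C$ independent of $\kappa$. Applied to $H_0$, this estimate makes (10) vanish for large $\kappa$. It is too weak to be of use in (6), because of the factor $\kappa^2$ there.

As an example, let each spin be fully polarized along some unit vector $\vec n_i$, and let $H_0$ be a nearest-neighbor Heisenberg model. The component of $H_0|\psi\rangle$ in which both spins of a bond are lowered by one unit has modulus $|J_{ij}|\,s(1-\vec n_i\cdot\vec n_j)/2$. These components are orthogonal to $|\psi\rangle$ and to each other. The variance is therefore extensive as soon as a finite fraction of the bonds has couplings and angles bounded away from zero. For such states, periodic long-time behavior holds for almost all bounded couplings, with no further hypothesis.

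## IV. Synchronization

The mean total spin precesses at constant length $M$, which we assume to be non-zero:

$$\langle\vec S\rangle_t=M\vec e(t),\qquad e_x(t)=\sin\vartheta\,\cos(ht+\varphi).$$

Here $\vartheta$ and $\varphi$ are the polar angles of $\vec e(0)$. We denote the total variance by $\sigma^2:=\langle\vec S^2\rangle_0-M^2$. Product states obey $\sigma^2\le\kappa s(s+1)$, so that $\sigma/M=O(\kappa^{-1/2})$ if $M$ is extensive.

### A. Generic couplings

Let $\bar\rho^{\rm ax}$ be the average of $\bar\rho$ over all rotations about $\vec e(0)$. As shown in Appendix D, *every observable $A$ that acts on $k$ sites satisfies*

$$\big|\mathcal A_t-\mathrm{Tr}\{\bar\rho^{\rm ax}A_{ht}\}\big|\le3ks\,\Delta_A\,\sigma/M \tag{13}$$

*for all $t$.* By (10) and (13), the system looks locally, at most times, like a rigidly precessing state with axial symmetry about $\vec e(t)$. Up to the errors in these two bounds,

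$$\langle\vec s_i\rangle_t\simeq c_i\,\vec e(t),\qquad \langle s_i^xs_j^x\rangle_t\simeq a_{ij}+b_{ij}\,e_x(t)^2 , \tag{14}$$

with real, time-independent coefficients.

All spins thus oscillate in phase or in antiphase with the total magnetization. The same applies to the second harmonics of the pair correlations. Only amplitudes and offsets depend on the sites.

Since $\sum_ic_i=M$ and $c_i\le s$, at least $M/2s$ sites have $c_i\ge M/2\kappa$. For extensive $M$ and fixed $\sin\vartheta\neq0$, a finite fraction of the spins therefore oscillates permanently with an amplitude that does not decrease with $\kappa$.

This accounts for the common phases and unequal amplitudes in Fig. 2 of Ref. [1], and for the alignment under random couplings found in Ref. [6]. Collinear spins were recently derived from the Wigner–Eckart theorem for systems under collective weak measurements [10]. Our result concerns isolated systems and all local observables.

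### B. Translationally invariant models

The synchronization argument of Ref. [1] assumes a translationally invariant ring with pairwise different $E_n$. For $\kappa\geq3$ these two requirements are incompatible. Such a Heisenberg ring is also reflection symmetric, so the one-magnon multiplets with momenta $\pm2\pi/\kappa$ are degenerate; see Ref. [11] for the general mechanism. These models belong to the exceptions $Q(J)=0$.

Alignment can nevertheless be proved. Let $H_0$ be any isotropic Hamiltonian and add $\epsilon\vec S^2$ to it. This shifts all pair couplings equally and preserves every lattice symmetry. Let $q_L$ be the initial probability of total spin $L$, and let $A^{\rm ax}_t$ be the average of a $k$-site observable $A$ over rotations about $\vec e(t)$. *For all but finitely many $\epsilon$,*

$$\Big\langle\big[\langle A-A^{\rm ax}_t\rangle_t\big]^2\Big\rangle_\infty^{1/2}\le ks\,\Delta_A\Big[\frac{3\sigma}{M}+4\Big(\sum_Lq_L^2\Big)^{1/2}\Big]. \tag{15}$$

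Nothing is assumed about the spectrum of $H_0$. The right-hand side is $O(\kappa^{-1/8})$ for product states in which both $M$ and the variance of $\vec e(0)\cdot\vec S$ are extensive. Both statements are derived in Appendix D. In particular, for such states the components of $\langle\vec s_i\rangle_t$ perpendicular to $\vec e(t)$ are small at most times.

## V. Summary and Conclusions

For any spin quantum number and any connected lattice of at least twelve sites, almost all Heisenberg models have non-degenerate multiplet energies and gaps. The periodic long-time behavior predicted in Ref. [1] thus holds for them without a spectral hypothesis, and with the optimal bound (10). In macroscopically magnetized states this behavior is locally a rigid precession, which fixes the phases of the oscillations.

Two questions remain open. As in Ref. [1], no estimate of the required times is obtained. For translationally invariant models we have proved alignment, but not that the amplitudes become constant and equal on all sites.

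## Appendix A: Three coupled spins

Let $\vec s_0,\vec s_1,\vec s_2$ be spins of arbitrary magnitudes, and let $V\ne0$ be the space of vectors with total spin $L$ and $S^z=L$. Put $X=\vec s_0\cdot\vec s_1$, $Y=\vec s_0\cdot\vec s_2$, $Z=\vec s_1\cdot\vec s_2$, and $G=\alpha X+\beta Y$. We show that *the polynomial*

$$\mathcal D(\lambda,\alpha,\beta):=\det(\lambda-G)|_V \tag{A1}$$

*is irreducible over $\mathbb C$.*

Its zero set is the spectral curve of the three-point Gaudin model [12]. Irreducibility should also be obtainable from the description of Gaudin spectra by rational functions [13] together with the connectedness theorem of Liu and Osserman [14]. We give a direct proof.

Two non-constant factors of $\mathcal D$ would have a common zero other than the origin (Bézout's theorem), and the gradient of $\mathcal D$ would vanish there. It suffices to exclude such a point.

On $V$, the sum $X+Y+Z$ is a constant, and each of $X,Y,Z$ has a simple spectrum by the Clebsch–Gordan rule. If $\alpha\beta(\alpha-\beta)=0$ and $(\alpha,\beta)\ne(0,0)$, all roots $\lambda$ are therefore simple. For $\alpha=\beta=0$ the only root is $\lambda=0$.

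Now let $\alpha\beta(\alpha-\beta)\neq0$. We claim that an operator $N$ on $V$ must vanish if

$$(\lambda-G)N=N(\lambda-G)=0,\qquad \mathrm{Tr}\,N=\mathrm{Tr}\{NX\}=0. \tag{A2}$$

Every operator on $V$ is the restriction of a rotation-invariant polynomial $R$ in the spin components. It is thus enough to prove $\mathrm{Tr}\{NR\}=0$ by induction on the degree of $R$.

We regard $R$ as a formal expression subject only to the spin commutation relations. Its terms of highest degree define an invariant polynomial in three classical vectors, called its symbol. We use the following standard facts:

- Symbols multiply, and commutators correspond to $i$ times Poisson brackets.
- Every homogeneous invariant is the symbol of an invariant expression.
- Two expressions with the same symbol differ by one of lower degree.
- The classical invariants are generated by the scalar products and by $\tau=\vec s_0\cdot(\vec s_1\times\vec s_2)$, and $\tau^2$ is the Gram determinant.

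Let $\equiv$ denote equality of symbols modulo the ideal generated by $\vec s_0^{\,2}$, $\vec s_1^{\,2}$, $\vec s_2^{\,2}$, $X+Y+Z$, and $G$. Each generator is the symbol of an operator $C$ with $NC=0$, obtained by subtracting a constant. We have

$$Y\equiv-\frac\alpha\beta X,\qquad Z\equiv\frac{\alpha-\beta}{\beta}X,\qquad \tau^2\equiv2XYZ . \tag{A3}$$

Every homogeneous invariant is therefore equivalent to a multiple of some $X^j$ or $\tau X^j$. The elementary Poisson brackets are

$$\{X,Y\}=\tau,\qquad\{X,\tau\}\equiv X(Z-Y),\qquad\{Y,\tau\}\equiv-Y(Z-X).$$

Together with (A3), they yield for all $j\ge0$

$$\{G,X^{j+1}\}=-(j+1)\beta\,\tau X^j,\qquad \{G,\tau X^j\}\equiv(2j+3)\frac{\alpha(\alpha-\beta)}{\beta}X^{j+2}. \tag{A4}$$

None of these coefficients vanishes. Up to terms of lower degree, every $R$ is thus a combination of $1$, $X$, products $CR'$, and commutators $[G,R']$. By (A2), each of them has zero trace against $N$. This proves the claim.

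If $\lambda-G$ has a kernel of dimension $r\ge1$, the first two equations in (A2) have an $r^2$-dimensional space of solutions. The claim implies $r^2\le2$, so $r=1$. Hence the adjugate $N=\mathrm{adj}(\lambda-G)$ is a non-zero solution of these two equations. By the claim, $\partial_\lambda\mathcal D=\mathrm{Tr}\,N$ and $\partial_\alpha\mathcal D=-\mathrm{Tr}\{NX\}$ cannot both vanish. This completes the proof.

## Appendix B: Derivation of Eqs. (7) and (8)

Until the last subsection we put $H_1=0$ and admit trees of any size $\kappa\geq1$.

### 1. Sectors and their averages

We abbreviate $x(L):=L(L+1)$. Let $V_L$ be the space of vectors with total spin $L$ and $S^z=L$, and let

$$\chi_{\Gamma,L}(E,J):=\det(E-H_0)|_{V_L}.$$

For $\kappa\ge2$, all non-negative values $L=\kappa s,\kappa s-1,\dots$ occur. The sector $L=\kappa s$ contains a single level, called the top level.

By the Wigner–Eckart theorem, $P_n\vec s_uP_n=g_{n,u}\vec SP_n$ for every site $u$. For $L_n>0$, the Landé factor is $g_{n,u}=\langle\vec s_u\cdot\vec S\rangle_n/x(L_n)$. For singlets we define $g_{n,u}:=1/\kappa$.

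Permutations of the sites act on $V_L$. Hence the trace of $\vec s_i\cdot\vec s_j$ over $V_L$ is the same for all pairs $i\ne j$ (compare Ref. [15]). For $\kappa\ge2$, the averages over the levels of one sector are therefore

$$\overline{E}=\frac{x(L)-\kappa x(s)}{\kappa(\kappa-1)}\sum_{(ij)\in\Gamma}J_{ij},\qquad \overline{g_u}=\frac1\kappa . \tag{B1}$$

In particular, different sectors have different polynomials $\chi_{\Gamma,L}$.

For a simple root $E_n$ in a sector $L>0$ we have

$$g_{n,u}=\frac{p_u(E_n,J)}{x(L)\,\partial_E\chi_{\Gamma,L}(E_n,J)},\qquad p_u:=\mathrm{Tr}_{V_L}\{\mathrm{adj}(E-H_0)\,\vec s_u\cdot\vec S\}. \tag{B2}$$

The leading coefficient of $p_u$ in $E$ is non-zero by (B1), and its degree in $E$ is one less than that of $\chi_{\Gamma,L}$.

Suppose that all $\chi_{\Gamma,L}$ are irreducible. Then they are square-free, mutually coprime, and coprime to the respective $p_u$. Outside the zeros of a non-zero polynomial in $J$, all levels are then different and all Landé factors are non-zero. We call such couplings regular.

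### 2. Irreducibility

*Every $\chi_{\Gamma,L}$ is irreducible over $\mathbb C$.*

For $\kappa\le2$ it is linear in $E$. For $\kappa\ge3$ we use induction. Choose two leaves $a,b$ of $\Gamma$, attached by couplings $J_a,J_b$ to sites $u,v$ of the remaining tree, which we call the core. The case $u=v$ is allowed.

Suppose $\chi_{\Gamma,L}=F_1F_2$, where both factors are monic and of positive degree in $E$. At $J_a=0$,

$$\chi_{\Gamma,L}=\prod_{L'}\chi_{\Gamma\setminus a,L'} , \tag{B3}$$

where $L'$ runs through the spins of $\Gamma\setminus a$ with $|L-s|\le L'\le L+s$. These factors are irreducible and different. Hence there are two consecutive values $L'$ and $L'+1$ whose factors belong one to $F_1$ and the other to $F_2$.

Put $K:=\min\{L'+s,(\kappa-2)s\}$. This spin occurs in the core. It satisfies $K\ge s$, $K-s\le L'$, and $L'+1\le K+s$. Both $L'$ and $L'+1$ therefore arise by coupling $K$ with $\vec s_b$.

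Fix regular real couplings in the core, and choose a core level of spin $K$, with energy $\varepsilon$ and Landé factors $g_u,g_v\neq0$. By the preceding paragraph, both $F_1$ and $F_2$ vanish at $(E,J_a,J_b)=(\varepsilon,0,0)$. The lowest homogeneous part of the Taylor expansion of $\chi_{\Gamma,L}$ about this point is thus reducible.

On the other hand, take the Schur complement with respect to the eigenspace of $\varepsilon$, as in degenerate perturbation theory. It shows that this lowest part is a non-zero multiple of

$$\det\big(E-\varepsilon-J_ag_u\,\vec K\cdot\vec s_a-J_bg_v\,\vec K\cdot\vec s_b\big),$$

taken in the sector $L$ of three spins $K,s,s$. By Appendix A it is irreducible, a contradiction.

### 3. Analytic continuation

The complex $J$ for which every $\chi_{\Gamma,L}$ has simple roots form a connected open set. Near each of its points, the levels $E_n(J)$ and, by (B2), their Landé factors are analytic. Different levels are different functions. From now on, equations between these functions are meant as identities in $J$. They persist under analytic continuation.

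Closed paths permute the levels within each sector. They do so transitively, since the levels in a smaller invariant set would be the roots of a polynomial factor of $\chi_{\Gamma,L}$. This has two consequences.

**Averaging.** Consider a linear identity with constant coefficients among the $E_n$, or among the $g_{n,u}$. Summing over all permutations induced by closed paths shows that it remains true when each term is replaced by its sector average (B1).

**Choice of a parent.** Let $a$ be a leaf attached to $u$. Consider a point with $J_a=0$ and regular, positive couplings on $\Gamma\setminus a$. The roots in each sector are simple there by (B3). Near this point, each level $n$ reduces for $J_a=0$ to a level $p$ of $\Gamma\setminus a$, which we call its parent. The level $n$ is determined by $p$ and $L_n$.

By transitivity, any identity can be continued to this point in such a way that one chosen level, of spin $L$, has a parent of the largest possible spin

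$$L^+:=\min\{L+s,(\kappa-1)s\}. \tag{B4}$$

First-order perturbation theory in $V_{L_n}$ gives

$$E_n=E_p+J_a\,g_{p,u}\,\xi_n+O(J_a^2),\qquad \xi_n:=\tfrac12[x(L_n)-x(L_p)-x(s)]. \tag{B5}$$

For any site $w\neq a$ and $L_n>0$, the projection onto the parent multiplet gives

$$g_{n,w}\big|_{J_a=0}=f(L_n,L_p)\,g_{p,w},\qquad f(L,L'):=\frac{x(L)+x(L')-x(s)}{2x(L)} . \tag{B6}$$

Both formulas remain valid for a singlet parent, where $\xi_n=f=0$.

### 4. Landé factors identify the levels

*Let $\kappa\ge3$ and let $w$ be any site. Two levels of non-zero spin with $g_{1,w}=g_{2,w}$ coincide.*

We use induction, noting that for $\kappa=2$ the statement is trivially true for two levels of the same sector. Let $0<L_1\le L_2$. Choose a leaf $a\ne w$, and let the parent $p_1$ of level 1 have spin $L_1^+$. Denote the parent of level 2 by $p_2$ and its spin by $L_2'$. Equation (B6) gives

$$f(L_1,L_1^+)\,g_{p_1,w}=f(L_2,L_2')\,g_{p_2,w}. \tag{B7}$$

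Averaging in $\Gamma\setminus a$ shows that $f(L_1,L_1^+)=f(L_2,L_2')$.

The function $f(L,L')$ increases strictly with $L'$. Moreover,

$$f(L,L^+)=\min\Big\{1+\frac{s}{L+1},\ \frac12+\frac{x((\kappa-1)s)-x(s)}{2x(L)}\Big\}$$

is positive and, for $\kappa\ge3$, strictly decreasing in $L$. It follows that $L_2=L_1$ and $L_2'=L_1^+>0$.

The two parents thus lie in the same sector, and by (B7) they have equal Landé factors. By induction $p_1=p_2$, so the two levels coincide.

### 5. Removing a spin from a resonance

By a resonance we mean an identity

$$E_1+E_2=E_3+E_4 \tag{B8}$$

in which no level occurs on both sides. A level may occur twice on the same side. Averaging gives

$$x(L_1)+x(L_2)=x(L_3)+x(L_4). \tag{B9}$$

*Let $\kappa\ge4$ and let $a$ be a leaf. Either the four parents form a resonance of $\Gamma\setminus a$, or they all coincide. In the latter case, the common parent is not the top level.*

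The parents satisfy (B8). If they do not form a resonance, we may assume $p_1=p_3$, and hence $p_2=p_4$. Then $L_1\ne L_3$ and $L_2\neq L_4$, so neither parent is a singlet. By (B5), the first order of (B8) in $J_a$ is

$$g_{p_1,u}\,[x(L_1)-x(L_3)]=g_{p_2,u}\,[x(L_4)-x(L_2)].$$

The two brackets are non-zero, and they are equal by (B9). Subsection 4 now implies $p_1=p_2$.

Suppose this common parent is the top level, of spin $K=(\kappa-1)s$. We examine the second order in $J_a$. The perturbation $W=\vec s_u\cdot\vec s_a$ connects the top multiplet only to itself and to multiplets $m$ of spin $K-1$.

By the Wigner–Eckart theorem, the squared matrix element to $m$ in the sector $L$ is a product of two non-negative factors. One depends only on $m$ and the other only on $L$. For positive couplings the top level has the highest energy, so all energy denominators are positive. The second-order coefficient is therefore $c\,v(L)$, where $c>0$ does not depend on $L$, and $v(L)$ is the variance of $W$ in the unperturbed state.

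To evaluate $v$, decompose $s_u^\mu s_u^{\mu'}$ into its scalar, vector, and symmetric traceless parts. Within the top multiplet, each is proportional to the corresponding part of $K^\mu K^{\mu'}$. Evaluation in the fully polarized state shows that the factor for the symmetric traceless part is $s(2s-1)/[K(2K-1)]$.

Let $\xi$ be the eigenvalue of $\vec K\cdot\vec s_a$, as in (B5). Then $\langle W\rangle=s\xi/K$, while $\langle W^2\rangle$ equals the above factor times $\xi^2$, plus an affine function of $\xi$. Hence $v$ is a quadratic polynomial in $\xi$ with leading coefficient

$$\frac{s(2s-1)}{K(2K-1)}-\frac{s^2}{K^2}=-\frac{s(K-s)}{K^2(2K-1)}\neq0 .$$

Equation (B9) says that $\xi_1+\xi_2=\xi_3+\xi_4$. The second order of (B8) then gives $\xi_1^2+\xi_2^2=\xi_3^2+\xi_4^2$. Thus $\{\xi_1,\xi_2\}=\{\xi_3,\xi_4\}$. Since all four levels have the same parent, the two sides of (B8) contain the same levels, a contradiction.

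### 6. Absence of resonances

*For $\kappa\ge12$ there is no resonance.*

Suppose there is one, and label it so that $L_1$ is the largest of the four spins. If level 1 is not the top level, we give it a parent of spin $L_1^+$ and remove the leaf.

The four parents cannot coincide. Otherwise $L_3<L_1$ and $L_1^+\le L_3+s<L_1+s$. By (B4) the common parent would then be the top level, which is excluded by subsection 5.

We thus obtain a resonance on the smaller tree, in which level 1 again has the largest spin. Its distance $\kappa s-L_1$ from the top spin has decreased by $2s$ or has become zero. After at most $\lceil\kappa/2\rceil$ such steps, level 1 is the top level of a tree with $\kappa'\ge\lfloor\kappa/2\rfloor\ge6$ sites.

Next we treat level 3 in the same way. The top level is unchanged by continuation, and its parent is again the top level. By subsection 5, the four parents never coincide, and each step produces a resonance. After at most $\lceil\kappa'/2\rceil$ steps, level 3 is the top level too.

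At least $\lfloor\kappa'/2\rfloor\ge3$ sites remain, so every step started from at least four sites, as subsection 5 requires. The final resonance contains the top level on both sides, a contradiction.

### 7. Including $H_1$ and $h$

An identity $E_n-E_m=E_{n'}-E_{m'}$ between two different pairs with $m\ne n$ and $m'\ne n'$ would be a resonance. Near a regular real point, none of the finitely many differences of gaps therefore vanishes identically. Hence there is a real $J^*$ at which all levels and all gaps are different.

Now let $E_n$ be the eigenvalues of the full operator (2) on $\bigoplus_LV_L$, and define

$$Q:=\prod_{m\neq n}(E_n-E_m)\prod_{(m,n)\neq(m',n')}\ \prod_{|\nu|\le4\kappa s}(E_n-E_m-E_{n'}+E_{m'}+\nu h).$$

The second product runs over pairs with $m\ne n$ and $m'\neq n'$. The expression is a symmetric polynomial in the eigenvalues, and thus a polynomial in $J$.

For $J=\lambda J^*$ and $\lambda\to\infty$, the ratios $E_n/\lambda$ converge to the levels of the tree model at $J^*$. All factors are then non-zero, so $Q$ does not vanish identically. Since $h\neq0$, the condition $Q(J)\neq0$ implies (7) and (8).

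## Appendix C: Derivation of Eq. (10)

Let

$$\eta_{mn}(\theta):=\mathrm{Tr}\{P_m\rho(0)P_nA_\theta\}=\sum_{|\nu|\le2\kappa s}\eta^\nu_{mn}e^{i\nu\theta}.$$

By (4) and (5),

$$\langle A\rangle_t-\mathcal A_t=\sum_{m\neq n}\sum_\nu\eta_{mn}^\nu\,e^{i(E_n-E_m+\nu h)t}.$$

All frequencies are different by (8). Parseval's identity, applied first in $t$ and then in $\theta$, gives

$$\big\langle[\langle A\rangle_t-\mathcal A_t]^2\big\rangle_\infty=\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_{m\ne n}|\eta_{mn}(\theta)|^2 . \tag{C1}$$

Let $|\psi\rangle$ be a purification of $\rho(0)$. For $w_n>0$, write $P_n|\psi\rangle=\sqrt{w_n}\,|\phi_n\rangle$ with orthonormal vectors $|\phi_n\rangle$. Then

$$\sum_{m\neq n}|\eta_{mn}(\theta)|^2\le\sum_{mn}\frac{w_m^2+w_n^2}{2}\,|\langle\phi_n|A_\theta|\phi_m\rangle|^2\le\|A\|^2\sum_nw_n^2 .$$

Adding a constant to $A$ does not change the left-hand side of (C1). We may thus assume $\|A\|=\Delta_A/2$, which yields (10).

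## Appendix D: Derivation of Eqs. (13) and (15)

Let $\omega$ be any state that commutes with $\vec S^2$ and has the same first and second moments of $\vec S$ as $\rho(0)$. Put $S^e:=\vec e(0)\cdot\vec S$ and $\delta S^\mu:=S^\mu-\langle S^\mu\rangle_0$, and let $\sigma_\mu^2$ be the variance of $S^\mu$. Then

$$0=\mathrm{Tr}\{\omega[\vec S^2,A]\}=2M\,\mathrm{Tr}\{\omega[S^e,A]\}+\sum_\mu\mathrm{Tr}\big\{\omega\big(\delta S^\mu[S^\mu,A]+[S^\mu,A]\,\delta S^\mu\big)\big\}.$$

For a $k$-site observable, $\|[S^\mu,A]\|\le ks\Delta_A$. The Cauchy–Schwarz inequality and $\sum_\mu\sigma_\mu\le\sqrt3\,\sigma$ therefore imply

$$|\mathrm{Tr}\{\omega[S^e,A]\}|\le\sqrt3\,ks\,\Delta_A\,\sigma/M .$$

Rotations change neither the support nor the spectrum of $A$. The last inequality thus bounds the derivative of the expectation value with respect to the angle of rotation about $\vec e(0)$. The mean modulus of that angle on $[-\pi,\pi]$ is $\pi/2$, and $\sqrt3\pi/2<3$. Hence

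$$|\mathrm{Tr}\{\omega(A-A^{\rm ax})\}|\le3ks\,\Delta_A\,\sigma/M , \tag{D1}$$

where $A^{\rm ax}$ is the average of $A$ over rotations about $\vec e(0)$.

The projectors $P_n$ commute with $\vec S$, so $\omega=\bar\rho$ is admissible. Applying (D1) to $A_{ht}$ gives (13).

Turning to (15), let $\rho_0(t)$ be the state evolved with $H_0+\epsilon\vec S^2$ alone. Let $\Pi_L$ project onto total spin $L$, and put $B_\theta:=A_\theta-(A_\theta)^{\rm ax}$. Then

$$\langle A-A^{\rm ax}_t\rangle_t=\sum_{r}\sum_L\mathrm{Tr}\{\Pi_L\rho_0(t)\Pi_{L+r}B_{ht}\}. \tag{D2}$$

The contribution of $r=0$ is bounded by (D1), with $\omega=\sum_L\Pi_L\rho_0(t)\Pi_L$. An operator on $k$ sites has tensor rank at most $2ks$, so at most $4ks$ further values of $r$ contribute.

Each term of (D2) has modulus at most $\Delta_A\sqrt{q_Lq_{L+r}}$. Its frequencies are of the form

$$E_n-E_m+\nu h+\epsilon\,r(2L+r+1),$$

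where the energies are those of $H_0$. For fixed $r\neq0$, terms with different $L$ share a frequency only for finitely many $\epsilon$. For all other $\epsilon$ they are orthogonal under time averaging. Their sum then has a mean square of at most $\Delta_A^2\sum_Lq_L^2$, and the triangle inequality gives (15).

Finally, we estimate $q_L$. The total spin $L$ and the component $S^e$ commute, so they have a joint distribution in $\rho(0)$. The variable

$$x(L)-x(S^e)=(L-S^e)(L+S^e+1)$$

is non-negative and has mean at most $\sigma^2$. It exceeds $RM$ whenever $S^e\ge M/2$ and $L-S^e>R$. Let $p_*$ be the largest probability of a single value of $S^e$. The inequalities of Markov and Chebyshev give, for every integer $R\ge1$,

$$q_L\le(R+1)\,p_*+\frac{\sigma^2}{RM}+\frac{4\sigma^2}{M^2}.$$

In a product state, $S^e$ is a sum of independent bounded variables. If its variance is extensive, the Berry–Esseen theorem gives $p_*=O(\kappa^{-1/2})$. For extensive $M$, the choice $R=\lceil\kappa^{1/4}\rceil$ yields $\sum_Lq_L^2\le\max_Lq_L=O(\kappa^{-1/4})$. The right-hand side of (15) is then $O(\kappa^{-1/8})$.
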